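\documentclass{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lin}{lin}

\begin{document}

\begin{frontmatter}
\title{A short proof of Drnov\v{s}ek's theorem on semigroups
with commutators of rank at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drnov\v{s}ek proved that a non-commutative semigroup of Banach space operators
has a non-trivial invariant subspace if all its commutators have rank at most one,
and he deduced a general triangularization theorem. We give a short,
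self-contained proof of these results. The block matrix computations and the case
analysis of the original proof are replaced by a comparison of the ranges of two
commutators, and Laffey's finite-dimensional theorem is no longer needed.
\end{abstract}
\end{frontmatter}

\section{Introduction}

In what follows $X$ is a complex Banach space with $\dim X \ge 2$, and $X^*$ is its
dual. Operators are linear and bounded, and subspaces are closed. A subspace is
{\it non-trivial} if it differs from $\{0\}$ and $X$. We write $I$ for the identity,
$T^*$ and $\ran T$ for the adjoint and the range of an operator $T$, and
$[S,T] = ST-TS$. For $y \in X$ and $\phi \in X^*$, the symbol $y \otimes \phi$ stands
for the operator $x \mapsto \phi(x)y$. Thus $T(y\otimes\phi) = Ty \otimes \phi$ and
$(y \otimes \phi)T = y \otimes T^*\phi$.

A {\it semigroup} is a set $\cS$ of operators that contains the product of any two of
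its members. A subspace is {\it invariant} under $\cS$ if each member of $\cS$ maps it
into itself, and {\it hyperinvariant} if the operators commuting with all of $\cS$ do
so as well. We call $\cS$ {\it triangularizable} if some maximal chain of subspaces
of $X$ consists of invariant subspaces. If $\cN \subseteq \cM$ are invariant, the
operators induced by $\cS$ on $\cM/\cN$ form a semigroup, called a {\it quotient} of
$\cS$. We use the standard Triangularization Lemma \cite{RR97,RR00} in the following
form, and include its usual proof.

\begin{lemma}\label{chain}
If every quotient of $\cS$ on a space of dimension at least $2$ has a non-trivial
invariant subspace, then $\cS$ is triangularizable.
\end{lemma}

\begin{proof}
By Zorn's lemma there is a chain $\cF$ that is maximal among chains of invariant
subspaces. Let $\cL$ be any subspace comparable with all members of $\cF$. Let $\cN$
be the closed span of the members contained in $\cL$, and $\cM$ the intersection of
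those containing $\cL$. Both are invariant. By maximality, each invariant subspace
between $\cN$ and $\cM$ belongs to $\cF$, and therefore equals $\cN$ or $\cM$. Hence
$\dim \cM/\cN \le 1$, and $\cL \in \{\cN,\cM\} \subseteq \cF$. \qed
\end{proof}

Our subject is the class of semigroups satisfying
\begin{equation}\label{H}
\rank\,[S,T] \le 1 \qquad \text{for all } S,T \in \cS .
\end{equation}
Laffey \cite{La78} showed that such semigroups of matrices are triangularizable. The
same conclusion was reached by Radjavi and Rosenthal for operators in a Schatten
class \cite[Corollary 2]{RR97} and for compact operators
\cite[Theorem 9.2.10]{RR00}, and by Cigler et al.\ \cite{CD98} for algebraic operators.
Drnov\v{s}ek treated arbitrary operators, first for semigroups with two generators
\cite{Dr00} and then in general \cite[Corollary 2.2]{Dr09}.

\begin{theorem}[Drnov\v{s}ek]\label{Dr}
Every non-commutative semigroup on $X$ satisfying \eqref{H} has a non-trivial
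invariant subspace.
\end{theorem}

From this he derived the main result of \cite{Dr09}, a triangularization theorem that
covers all the classes of operators just listed (Theorem \ref{triang} below). Later
work has dealt with commutators of rank at most two \cite{JPRR} and with linear spaces
of matrices in place of semigroups \cite{ORS}, but we know of no other proof of
Theorem \ref{Dr}.

The difficulty lies in showing that $[A,B] = y \otimes \phi$ implies $\phi(Cy)=0$
for $A,B,C \in \cS$. In \cite{Dr09} this takes several pages of computation with
$3\times3$ operator matrices, three levels of cases, and appeals to \cite{Dr00} and to
Laffey's theorem. Here we show directly that $\phi(Cy) \neq 0$ would force
\[
\phi(CABy) = 0 \qquad\text{and}\qquad \phi(ABCy) \neq 0 .
\]
This is impossible, because taking adjoints interchanges the two numbers.

Several ingredients come from \cite{Dr09}: the formulation of Theorem \ref{key}, the
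observation that $[AB,C]-[BA,C]$ would have rank two, the use of adjoints, and the way
the consequences are deduced. The commutators $[AB,CBA]$ and $[BA,CAB]$ also appear
there, in one of the subcases. The new point is that evaluating them at the single
vector $y$ suffices, with no preliminary reductions. Lemma \ref{square} is due to
Drnov\v{s}ek (see \cite{Dr00} and \cite[Theorem 1.7]{Dr09}), as is the idea of obtaining
it from commutators of squares. We prove it in full, so that the argument rests on
nothing beyond the following elementary fact (compare \cite[Lemma 2.1]{Dr00}).

\begin{lemma}\label{two}
If $u,v \in X$ are linearly independent and $\psi,\chi \in X^*$ are linearly
independent, then the range of $u \otimes \psi + v \otimes \chi$ is the
two-dimensional space $\lin\{u,v\}$.
\end{lemma}

\begin{proof}
The map $x \mapsto (\psi(x),\chi(x))$ takes $X$ onto $\CC^2$. \qed
\end{proof}

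\section{Results}

We first check that the commutators are nilpotent.

\begin{lemma}\label{square}
Let $\cS$ be a semigroup satisfying \eqref{H}. If $A,B \in \cS$ and
$[A,B] = y \otimes \phi$, then $\phi(y)=0$. Consequently, $[S,T]^2=0$ for all
$S,T \in \cS$.
\end{lemma}

\begin{proof}
If $S,T \in \cS$ and $[S,T] = u \otimes \psi \neq 0$, then
$[S,T^2] = u \otimes T^*\psi + Tu \otimes \psi$. By \eqref{H} and Lemma \ref{two},
\begin{equation}\label{alt}
Tu \in \CC u \qquad \text{or} \qquad T^*\psi \in \CC\psi .
\end{equation}

Suppose that $\phi(y) \neq 0$. Then $[A,B]y \ne 0$ and $[A,B]^*\phi \neq 0$, so $y$ is
not a common eigenvector of $A$ and $B$, and $\phi$ is not a common eigenvector of
$A^*$ and $B^*$. By the symmetry between $A$ and $B$ we may assume that
$By \notin \CC y$. Now \eqref{alt} for $[A,B]$ gives $B^*\phi = \beta\phi$ for some
scalar $\beta$. Hence $A^*\phi \notin \CC\phi$, and \eqref{alt} for $[B,A]$ gives
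$Ay = \alpha y$ for some scalar $\alpha$. It follows that $[A^2,B] = y \otimes \psi$,
where $\psi = A^*\phi + \alpha\phi$ is linearly independent of $\phi$. From
$B^*A^*\phi = A^*B^*\phi + \phi(y)\phi$ we get
\[
B^*\psi = \beta\psi + \phi(y)\phi \notin \CC\psi .
\]
So both alternatives in \eqref{alt} fail for $[A^2,B]$, a contradiction. \qed
\end{proof}

The next statement is \cite[Theorem 2.1]{Dr09}, from which everything else follows.

\begin{theorem}\label{key}
Let $\cS$ be a semigroup satisfying \eqref{H}. If $A,B \in \cS$ and
$[A,B] = y \otimes \phi$, then $\phi(Cy)=0$ for every $C \in \cS \cup \{I\}$.
\end{theorem}

\begin{proof}
Lemma \ref{square} gives $\phi(y)=0$. Suppose that $\phi(Cy) \neq 0$ for some
$C \in \cS$. Since the semigroup $\CC\cS$ also satisfies \eqref{H}, we may assume that
$\phi(Cy)=1$. Put $D = AB$, $E = BA$,
\[
P = [D,C], \qquad Q = [E,C], \qquad R = [D,E],
\]
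and let $\lambda = \phi(CDy)$ and $\mu = \phi(DCy)$. As $D-E = y \otimes \phi$, we have
$Dy=Ey$ and
\begin{align}
P-Q &= [D-E,C] = y \otimes C^*\phi - Cy \otimes \phi, \label{PQ}\\
R &= [D-E,D] = y \otimes D^*\phi - Dy \otimes \phi. \label{R}
\end{align}
In particular, $Py-Qy=y$ and $Ry = \phi(Dy)y$. Since $R^2=0$, the second equality
shows that $\phi(Dy)=0$ and $Ry=0$.

Because $\phi(y)=0$ and $\phi(Cy)=1$, both pairs $\{y,Cy\}$ and $\{\phi,C^*\phi\}$ are
linearly independent. By Lemma \ref{two}, the range of $P-Q$ is the two-dimensional
space $\lin\{y,Cy\}$. Since $P$ and $Q$ have rank at most one, this forces
\begin{equation}\label{sum}
\lin\{y,Cy\} = \ran P \oplus \ran Q .
\end{equation}

\medskip
\noindent{\it Step 1: $\lambda \neq \mu$.}
By the definition of $P$ and the equality $Py-Qy=y$,
\begin{equation}\label{value}
\phi(Qy) = \phi(Py) = \mu-\lambda .
\end{equation}
If $\lambda=\mu$, then $Py$ and $Qy$ lie in $\lin\{y,Cy\} \cap \ker\phi = \CC y$. As
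$P^2=Q^2=0$, both vectors are then zero, which contradicts $Py-Qy=y$.

\medskip
\noindent{\it Step 2: $\lambda=0$.}
By \eqref{PQ} we have $(P-Q)Dy = \lambda y = \lambda(P-Q)y$. The sum \eqref{sum} is
direct, so $PDy = \lambda Py$ and $QDy = \lambda Qy$. Recalling that $Ey=Dy$ and
$Ry=0$, we see that the commutators
\begin{equation}\label{pair}
[D,CE] = PE + CR \qquad\text{and}\qquad [E,CD] = QD - CR
\end{equation}
send $y$ to $\lambda Py$ and $\lambda Qy$, respectively. Suppose that
$\lambda \neq 0$. Then these two vectors are non-zero, by \eqref{value} and Step 1.
Having rank at most one, the two commutators must have ranges $\ran P$ and $\ran Q$,
respectively. Now \eqref{pair} yields
\[
\ran (CR) \subseteq \ran P \cap \ran Q = \{0\} .
\]
However, \eqref{R} gives $RCy = \mu y - Dy$, so that
$\phi(CRCy) = \mu-\lambda \neq 0$. This contradiction shows that $\lambda=0$.

\medskip
\noindent{\it Step 3: $\mu=0$.}
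The adjoints of the members of $\cS$ form a semigroup on $X^*$ that satisfies
\eqref{H}. If $\hat y \in X^{**}$ denotes evaluation at $y$, then
$[B^*,A^*] = \phi \otimes \hat y$ and $\hat y(C^*\phi)=1$. Thus everything proved so
far applies with $(B^*,A^*,C^*,\phi,\hat y)$ in place of $(A,B,C,y,\phi)$. The
conclusion of Step 2 then reads
\[
0 = \hat y(C^*B^*A^*\phi) = \phi(ABCy) = \mu .
\]

Steps 2 and 3 contradict Step 1, and the theorem is proved. \qed
\end{proof}

The two preceding proofs use neither the norm nor any special property of $\CC$. They
remain valid for linear maps on a vector space over any field, with the algebraic
dual in place of $X^*$.

We now obtain Theorem \ref{Dr}. The subspace is the one used in \cite{Dr09}, and we
note that it is in fact hyperinvariant.

\begin{corollary}\label{noncomm}
Every non-commutative semigroup $\cS$ on $X$ satisfying \eqref{H} has a non-trivial
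hyperinvariant subspace.
\end{corollary}

\begin{proof}
Choose $A,B \in \cS$ with $[A,B] = y \otimes \phi \neq 0$, and let $\cM$ be the closed
span of $\{y\} \cup \cS y$. This subspace is invariant under $\cS$, and
$0 \neq y \in \cM \subseteq \ker\phi \neq X$ by Theorem \ref{key}. If an operator $Z$
commutes with all members of $\cS$, it leaves $\ran\,[A,B] = \CC y$ invariant. Hence
$ZSy = SZy \in \CC Sy$ for all $S \in \cS \cup \{I\}$, and so $Z\cM \subseteq \cM$. \qed
\end{proof}

To pass to triangularization, one needs a hypothesis that takes care of commutative
quotients. As in \cite{Dr00,Dr09}, consider any property $\cR$ of Banach space
operators that meets two requirements:

\smallskip
(a) if $T$ has $\cR$ and $\cN \subseteq \cM$ are invariant under $T$, with
$\dim\cM/\cN \ge 2$, then the operator induced by $T$ on $\cM/\cN$ has $\cR$;

(b) on a space of dimension at least $2$, a commutative semigroup whose members have
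$\cR$ always admits a non-trivial invariant subspace.

\smallskip
We can now prove the main theorem \cite[Theorem 2.3]{Dr09}.

\begin{theorem}\label{triang}
A semigroup on $X$ that satisfies \eqref{H} and consists of operators with property
$\cR$ is triangularizable.
\end{theorem}

\begin{proof}
Take a quotient of the semigroup on a space of dimension at least $2$. It satisfies
\eqref{H}, since passing to an induced operator cannot increase the rank, and its
members have $\cR$ by (a). It has a non-trivial invariant subspace, by (b) if it is
commutative and by Corollary \ref{noncomm} if it is not. So Lemma \ref{chain}
applies. \qed
\end{proof}

An operator $T$ is {\it polynomially compact} if $p(T)$ is compact for some polynomial
$p \neq 0$. This class contains all compact and all algebraic operators. The last
statement, \cite[Corollary 2.4]{Dr09}, is the only one for which we need an outside
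result. This is Lomonosov's theorem \cite{Lo73}: a non-zero compact operator on an
infinite-dimensional complex Banach space has a non-trivial subspace that is
invariant under every operator commuting with it.

\begin{corollary}
A semigroup of polynomially compact operators on $X$ that satisfies \eqref{H} is
triangularizable.
\end{corollary}

\begin{proof}
We check (a) and (b) for polynomial compactness. Condition (a) holds because compact
operators induce compact operators. For (b), we may assume that the commutative
semigroup contains a non-scalar operator $T$, since otherwise every subspace is
invariant. If $T$ is annihilated by a non-zero polynomial, it has an eigenvalue, and
the corresponding eigenspace is the required subspace. If not, the space is
infinite-dimensional and some $p(T)$ is a non-zero compact operator. The semigroup
commutes with $p(T)$, so Lomonosov's theorem provides the subspace. \qed
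\end{proof}

\end{document}
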